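\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[An elementary lower bound for binary matrix multiplication]
{An elementary proof of the lower bound 21\\
for $3\times3$ matrix multiplication over $\mathbb F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q17; Secondary 15A69, 94B65}
\keywords{Matrix multiplication; tensor rank; linear codes; Plotkin bound}

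\begin{document}
\begin{abstract}
We give a short, self-contained proof, free of machine computation, that
multiplying two $3\times3$ matrices over $\F$ takes at least $21$
bilinear products. A hypothetical algorithm with $20$ products encodes
matrices as binary words in three ways. By Sylvester's rank inequality,
a light word encoding a rank-one matrix is disjoint from a large subcode
of one of the other two codes. A linear-algebra argument over
$\mathbb F_4$ shows that such a word cannot have weight $4$ or $6$.
Plotkin's averaging argument then excludes every other weight below $12$.
The same averaging shows that some rank-one matrix has weight at most $11$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Strassen showed that two $2\times2$ matrices can be multiplied with seven
products instead of eight~\cite{strassen}. In the next square format,
Laderman lowered the count from $27$ to $23$~\cite{laderman}. Lower bounds
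for that format have been much harder to obtain. Bl\"aser's bound
$19$~\cite{blaser} stood from 2003 until 2026, when a series of
computer-assisted proofs closed the gap over the two-element field $\F$.

Those proofs tabulate lower bounds for many restrictions of the
multiplication tensor and use them to limit the linear forms an algorithm
can contain. Here we fix an input matrix and ask which products it
activates. Comparing these sets across the three tensor factors reaches
$21$ with no table and no search.

Let $R_{\F}(\langle3,3,3\rangle)$ denote the tensor rank of $3\times3$
matrix multiplication over $\F$, that is, the smallest number of products
in a bilinear algorithm for it.

\begin{theorem}\label{thm:main}
No bilinear algorithm over $\F$ multiplies two $3\times3$ matrices with
$20$ or fewer products. That is,
\[
 R_{\F}(\langle3,3,3\rangle)\geq21.
\]
\end{theorem}

The theorem is due to Wang~\cite{wang21} and, independently, to
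S.~Yang et al.~\cite{yang21}. What is new here is the proof.

\subsection{The disjointness mechanism}
Suppose that $\tr(XYZ)=\sum_{t=1}^{20}a_t(X)b_t(Y)c_t(Z)$. Fix $X$ of rank
one, and let its \emph{weight} $w$ be the number of indices with
$a_t(X)=1$. The $w$ products $b_tc_t$ at these indices add up to a
bilinear form of rank only three. Sylvester's inequality therefore gives a
space of matrices $Y$, or of matrices $Z$, that has dimension at least
$(15-w)/2$ and activates none of these indices. Its image is a binary code
of length $20-w$.

For $w=7,9,11$ the length and dimension of this code are
\[
 [13,4],\qquad[11,3],\qquad[9,2].
\]
No code with these parameters has minimum weight $7$. The work thus lies in
controlling very light words. We exclude rank-one weights $4$ and $6$ by a
reduction to $3\times2$ by $2\times3$ multiplication. Averaging over
even-weight subcodes then removes weights $8$ and $10$, and after them all
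nonzero words of weight below $7$.

\subsection{Background and related methods}
Wang~\cite{wang20} proved the bound $20$ over $\F$ by a dynamic program on
$496$ classes of restrictions, and reached $21$ by a further exhaustive
enumeration~\cite{wang21}. S.~Yang et al.~\cite{yang21} conclude instead
with an algebraic argument about a $27\times27$ flattening. That argument
rests on machine-certified restriction bounds, eight of which use integer
certificates with $5{,}917$ rows and $1{,}022$ leaves in total. Rudich and
Rousseau~\cite{rr} then proved $22$, and Tomar~\cite{tomar} determined the
exact value $23$; see also~\cite{optimal}. These later results are
stronger than Theorem~\ref{thm:main}. However, every earlier proof known
to us of a bound above $19$ over $\F$ depends on machine computation.

Our tools are classical. The passage from bilinear algorithms to codes
goes back to Brockett and Dobkin~\cite{bd} and to Lempel and
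Winograd~\cite{lw}. Bshouty~\cite{bshouty} and Shpilka~\cite{shpilka}
applied it to binary matrix multiplication. The bound $w\geq3\rank X$ is
familiar from this line of work and is also used in~\cite{tomar};
Lemma~\ref{lem:disjoint} retains the two kernels that it discards. The
averaging argument is Plotkin's~\cite{plotkin}, and the removal of two
products in Proposition~\ref{prop:gap} is the usual substitution
method~\cite{bcs}.

The bound $15$ in Proposition~\ref{prop:rect} is a theorem of Hopcroft and
Kerr~\cite{hk}, which we reprove. J.~Yang~\cite{jyang} and Tsyganov et
al.~\cite{tsyganov} bound the same rectangular format over all fields by
choosing a generic column and studying the resulting relations among the
output coefficients. We use that idea, with one direction defined over
$\mathbb F_4$ in place of the generic choice.

\subsection{Prerequisites and organization}
The only result assumed is Sylvester's rank inequality, stated
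in~\eqref{eq:sylvester}. Section~\ref{sec:conventions} sets up supports and
the two basic inequalities. Section~\ref{sec:rect} proves the rectangular
bounds. Section~\ref{sec:even} treats even weights, and
Section~\ref{sec:odd} treats odd weights and proves the theorem.
Section~\ref{sec:longer} records where the argument stops at length $21$.

\section{Tensor conventions and supports}\label{sec:conventions}

Put $V=M_3(\F)$. Vectors are columns, $e_1=(1,0,0)^T$, and
$E_{11}=e_1e_1^T$. A bilinear algorithm with $r$ products is an identity
\begin{equation}\label{eq:algorithm}
 XY=\sum_{t=1}^r a_t(X)\,b_t(Y)\,C_t\qquad(X,Y\in V),
\end{equation}
where $a_t,b_t$ are linear forms on $V$ and $C_t\in V$. With
$c_t(Z)=\tr(C_tZ)$, it is equivalent to the \emph{decomposition of length
$r$}
\begin{equation}\label{eq:decomp}
 \tr(XYZ)=\sum_{t=1}^r a_t(X)\,b_t(Y)\,c_t(Z)\qquad(X,Y,Z\in V).
\end{equation}
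Forms may be zero or repeated. A shorter decomposition can be padded with
zero terms, so it suffices to exclude $r=20$.

\begin{definition}
The \emph{support} and \emph{weight} of $X$ in the first slot are
\[
 S_a(X)=\{t:a_t(X)=1\},\qquad w_a(X)=|S_a(X)|.
\]
Define $S_b,w_b$ and $S_c,w_c$ likewise. The subspaces \emph{disjoint from
$X$} are
\[
 K_b(X)=\{Y:S_b(Y)\cap S_a(X)=\emptyset\},\qquad
 K_c(X)=\{Z:S_c(Z)\cap S_a(X)=\emptyset\}.
\]
\end{definition}

\subsection{Tensor symmetries}
The form $\tr(XYZ)$ is unchanged when $(X,Y,Z)$ is replaced by any of
\[
 (U_1XU_2^{-1},\,U_2YU_3^{-1},\,U_3ZU_1^{-1}),\qquad
 (Y,Z,X),\qquad (X^T,Z^T,Y^T),
\]
with $U_1,U_2,U_3$ invertible. Each substitution turns a decomposition into
another of the same length and preserves matrix ranks. The first lets us
move any rank-one matrix to $E_{11}$. By the second, a statement about
$w_a$ proved for all decompositions of a given length also holds for $w_b$
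and $w_c$. The third exchanges the last two slots, so when studying one
matrix $X$ we may assume
\begin{equation}\label{eq:wlog}
 \dim K_b(X)\geq\dim K_c(X).
\end{equation}

\subsection{Disjointness and averaging}
We use Sylvester's rank inequality in the following form, valid over any
field. If linear forms $f_1,\ldots,f_g$ span a space of dimension $p$, and
linear forms $h_1,\ldots,h_g$ span a space of dimension $q$, then
\begin{equation}\label{eq:sylvester}
 \rank\sum_{i=1}^g f_i\otimes h_i\geq p+q-g.
\end{equation}

\begin{lemma}[Disjointness inequality]\label{lem:disjoint}
Let $X\in V$. Then $XY=0$ for $Y\in K_b(X)$, $ZX=0$ for $Z\in K_c(X)$, and
\begin{equation}\label{eq:disjoint}
 \dim K_b(X)+\dim K_c(X)\geq18-3\rank X-w_a(X).
\end{equation}
In particular $w_a(X)\geq3\rank X$. If $w_a(X)=3\rank X$, then
\[
 K_b(X)=\{Y:XY=0\},\qquad K_c(X)=\{Z:ZX=0\}.
\]
\end{lemma}
\begin{proof}
For fixed $X$, identity~\eqref{eq:decomp} reads
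\[
 \tr(XYZ)=\sum_{t\in S_a(X)}b_t(Y)\,c_t(Z).
\]
This bilinear form has kernels $\{Y:XY=0\}$ and $\{Z:ZX=0\}$, each of
dimension $9-3\rank X$, so its rank is $3\rank X$. The two kernels contain
$K_b(X)$ and $K_c(X)$, respectively. The forms $b_t$ in the sum span a
space of dimension $9-\dim K_b(X)$, and the $c_t$ span one of dimension
$9-\dim K_c(X)$. Thus~\eqref{eq:sylvester} gives~\eqref{eq:disjoint}.
Finally, the left side of~\eqref{eq:disjoint} is at most $18-6\rank X$,
with equality only if both containments are equalities.
\end{proof}

For a rank-one matrix $X=xv^T$ satisfying~\eqref{eq:wlog}, we obtain
\begin{equation}\label{eq:partner}
 K_b(X)\subseteq\{Y:v^TY=0\},\qquad
 \dim K_b(X)\geq\frac{15-w_a(X)}2.
\end{equation}
By definition, the supports of the elements of $K_b(X)$ all lie in one set
of $r-w_a(X)$ indices.

\begin{lemma}[Plotkin averaging]\label{lem:plotkin}
Fix a slot, and let $K\leq V$ have dimension $e\geq1$.
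\begin{enumerate}
\item If the supports of all elements of $K$ lie in a set of $m$ indices,
their weights sum to at most $2^{e-1}m$.
\item The elements of $K$ of even weight form a subspace of dimension at
least $e-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A linear form takes the value $1$ on none or on half of the elements of
$K$, which gives (i). Weight modulo two is the sum of the $r$ forms of the
slot, hence is linear, which gives (ii).
\end{proof}

We call a subspace \emph{even} if all its elements have even weight.

\section{The two rectangular bounds}\label{sec:rect}

In this section $a_t,b_t,C_t$ belong to an algorithm for a smaller problem.

\begin{proposition}[Rectangular bounds]\label{prop:rect}
Let $K\leq\F^{2\times3}$ have dimension $k\in\{5,6\}$, and suppose that
\begin{equation}\label{eq:rect}
 XY=\sum_{t=1}^n a_t(X)\,b_t(Y)\,C_t
 \qquad(X\in\F^{3\times2},\ Y\in K)
\end{equation}
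for linear forms $a_t,b_t$ and matrices $C_t\in V$. Then $n\geq13$ if
$k=5$, and $n\geq15$ if $k=6$.
\end{proposition}
\begin{proof}
Since $k>4$, the rows of the matrices in $K$ span $\F^{1\times3}$. Hence
the products $XY$ span $V$, and so do the $C_t$. Number the terms so that
$C_1,\ldots,C_9$ is a basis. Let $Z_1,\ldots,Z_9$ be the dual basis for the
pairing $\tr(CZ)$, and put $I=\{10,\ldots,n\}$. Pairing~\eqref{eq:rect}
with $Z_s$ gives sets $G_s\subseteq I$ such that
\begin{equation}\label{eq:coordinates}
 \tr(XYZ_s)=a_s(X)b_s(Y)+\sum_{t\in G_s}a_t(X)b_t(Y)
 \qquad(1\leq s\leq9).
\end{equation}

These bilinear identities remain true after extending scalars to
$\mathbb F_4=\F(\omega)$. Put $v=(1,\omega)^T$ and
\[
 P=\{xv^T:x\in\mathbb F_4^3\},\qquad
 Q=\{Y\in K\otimes\mathbb F_4:v^TY=0\}.
\]
Over $\mathbb F_4$ we have $\dim P=3$ and $\dim Q\geq k-3$, and $XY=0$ on
$P\times Q$. We claim:
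\begin{equation}\label{eq:nonsingular}
 \text{for nonzero $X\in P$ and $Y\in Q$, some $t\in I$ has
 $a_t(X)b_t(Y)\neq0$.}
\end{equation}
Otherwise~\eqref{eq:coordinates} shows that all $n$ products vanish at
$(X,Y)$. Let $\overline X$ be the entrywise conjugate of $X$. Each $a_t$
has coefficients in $\F$, so $a_t(\overline X)=\overline{a_t(X)}$, and all
products vanish at $(\overline X,Y)$ as well. By~\eqref{eq:rect},
$\overline XY=0$, whence $\overline v^{\,T}Y=0$. As $v$ and $\overline v$
are independent, $Y=0$. This proves~\eqref{eq:nonsingular}.

Any two linear forms vanish together at a nonzero point of $P$, and any
$k-4$ forms at a nonzero point of $Q$. So~\eqref{eq:nonsingular} requires
$|I|\geq k-1$, that is, $n\geq k+8$. This settles $k=5$.

It remains to exclude $k=6$, $n=14$. Now $|I|=5$ and $\dim Q=3$. Any three
of the forms $a_t$ with $t\in I$ are independent on $P$. Otherwise they
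would vanish at a nonzero $X\in P$, and the $b_t$ at the other two indices
would vanish at a nonzero $Y\in Q$, contrary to~\eqref{eq:nonsingular}.
Likewise any three of the $b_t$ with $t\in I$ are independent on $Q$.

On $P\times Q$, the sum over $G_s$ in~\eqref{eq:coordinates} equals the
single product $a_sb_s$. With $g=|G_s|$, inequality~\eqref{eq:sylvester}
gives
\[
 1\geq2\min(g,3)-g,\qquad\text{so}\qquad g\in\{0,1,5\}.
\]
Return to $\F$. On $\F^{3\times2}\times\F^{2\times3}$ the form $\tr(XYZ_s)$
has rank $2\rank Z_s\geq2$, so $g\neq0$. Each of the nine sets $G_s$ is
therefore one of five singletons or is $I$. Hence either
$G_s=G_{s'}$ is a singleton for two distinct indices, or
$G_s=G_{s'}=G_{s''}=I$ for three distinct indices. Put, respectively,
\[
 (Z,Z')=(Z_s,\,Z_{s'})\qquad\text{or}\qquad
 (Z,Z')=(Z_s+Z_{s'},\,Z_s+Z_{s''}).
\]
In both cases $Z$ and $Z'$ are distinct and nonzero, and
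by~\eqref{eq:coordinates} the forms $\tr(XYZ)$ and $\tr(XYZ')$ are linear
combinations of the same three products.

The three forms $a_t$ involved vanish on a space of matrices $X$ of
dimension at least $3$, and there $ZX=Z'X=0$. The space of all $X$ with
$ZX=Z'X=0$ has dimension $2\dim(\ker Z\cap\ker Z')$, so
$\dim(\ker Z\cap\ker Z')\geq2$. The same argument with $b_t$ and $Y$
applies to the left kernels. Thus $Z$ and $Z'$ have rank one, with the same
row space and the same column space. Over $\F$ this forces $Z=Z'$, a
contradiction.
\end{proof}

\section{From disjointness to the even-weight bound
\texorpdfstring{$12$}{12}}\label{sec:even}

In this section and the next, \eqref{eq:decomp} is an arbitrary
decomposition of length $20$. Each statement about weights, once proved,
is therefore available in all three slots and after any symmetry.

\subsection{Weights four and six}

\begin{proposition}\label{prop:gap}
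No matrix of rank one has weight $4$ or $6$.
\end{proposition}
\begin{proof}
Suppose otherwise. By symmetry we may assume that $w=w_a(E_{11})$ is $4$
or $6$, and that $k=\dim K_b(E_{11})$ is at least $k'=\dim K_c(E_{11})$.
Lemma~\ref{lem:disjoint} gives $k\leq6$ and $k+k'\geq15-w$.

Let $F$ be the set of $20-w$ indices outside $S_a(E_{11})$. A matrix
$Y\in K_b(E_{11})$ has zero first row and satisfies $S_b(Y)\subseteq F$.
Let $Y_0$ consist of its last two rows. Write a first input as
$(x\mid X_0)$, with first column $x$ and $X_0\in\F^{3\times2}$.
Then~\eqref{eq:algorithm} becomes
\begin{equation}\label{eq:restricted}
 X_0Y_0=\sum_{t\in F}a_t(x\mid X_0)\,b_t(Y)\,C_t
 \qquad\text{for every }x\in\F^3.
\end{equation}
If $w=k=6$, taking $x=0$ gives an identity~\eqref{eq:rect} with $14$
products, contrary to Proposition~\ref{prop:rect}. The remaining cases are
$(w,k)=(4,6)$ and $(6,5)$, and in both $k'\geq4$.

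Let $N\leq\F^3$ be the common kernel of the forms $x\mapsto a_t(xe_1^T)$,
$t\in F$. For $x\in N$ we have $S_a(xe_1^T)\subseteq S_a(E_{11})$, so every
$Z\in K_c(E_{11})$ lies in $K_c(xe_1^T)$ and satisfies $Zx=0$. Hence
\[
 4\leq k'\leq3(3-\dim N),
\]
and $\dim N\leq1$. Two of these forms, say those at $t_1,t_2\in F$, are
therefore independent. We can then choose $x$ as a linear function of $X_0$
so that $a_{t_1}(x\mid X_0)=a_{t_2}(x\mid X_0)=0$. This
turns~\eqref{eq:restricted} into an identity~\eqref{eq:rect} with $18-w$
products: $14$ when $k=6$, and $12$ when $k=5$. Both contradict
Proposition~\ref{prop:rect}.
\end{proof}

Weight is at least three times rank. It follows that a nonzero matrix of
weight below $7$ has
\begin{equation}\label{eq:light}
 (\text{rank},\text{weight})\in\{(1,3),\ (1,5),\ (2,6)\}.
\end{equation}

\subsection{Weights eight and ten}
For nonzero $v\in\F^3$, put
\[
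 O_v=\{t:a_t(xv^T)=0\text{ for all }x\in\F^3\}.
\]

\begin{lemma}[Confinement of light words]\label{lem:confine}
Let $v\in\F^3$ be nonzero.
\begin{enumerate}
\item If $v^TY=0$ and $w_b(Y)\in\{3,6\}$, then $S_b(Y)\subseteq O_v$.
\item If every rank-one matrix of even weight has weight at least $d$,
then $|O_v|\leq20-3d/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:light}, $w_b(Y)=3\rank Y$. The equality case of
Lemma~\ref{lem:disjoint}, applied in the cyclic order $(Y,Z,X)$, shows that
$S_b(Y)$ is disjoint from $S_a(X)$ whenever $XY=0$. This includes every
$X=xv^T$.

(ii) The three-dimensional space $\{xv^T:x\in\F^3\}$ contains an even
subspace of dimension two. Its three nonzero elements have rank one, and
their supports avoid $O_v$. Lemma~\ref{lem:plotkin} gives
$3d\leq2(20-|O_v|)$.
\end{proof}

\begin{proposition}[Even-weight bound]\label{prop:even}
A rank-one matrix of even weight has weight at least $12$.
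\end{proposition}
\begin{proof}
By~\eqref{eq:light} such a weight is at least $8$, so
Lemma~\ref{lem:confine}(ii) gives $|O_v|\leq8$ for every $v\neq0$.
Consequently the space $\{Y:v^TY=0\}$ contains at most one matrix with
$w_b(Y)=6$. Indeed, the sum of two distinct such matrices $Y,Y'$ would have
even weight, at least $6$ by~\eqref{eq:light}, and
Lemma~\ref{lem:confine}(i) would give
\[
 |O_v|\geq|S_b(Y)\cup S_b(Y')|=\tfrac12\bigl(6+6+w_b(Y+Y')\bigr)\geq9.
\]
All other nonzero matrices of even weight in that space have weight at
least $8$.

Suppose now that $X=xv^T$ has weight $8$ or $10$, and
assume~\eqref{eq:wlog}. We apply~\eqref{eq:partner} and
Lemma~\ref{lem:plotkin}. If $w_a(X)=8$, then $\dim K_b(X)\geq4$, so
$K_b(X)$ contains an even subspace of dimension three supported on $12$
indices. Its weights sum to at least $6+6\cdot8=54$ and to at most
$4\cdot12=48$. If $w_a(X)=10$, then $\dim K_b(X)\geq3$, so $K_b(X)$
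contains an even subspace of dimension two supported on $10$ indices. Its
weights sum to at least $6+2\cdot8=22$ and to at most $2\cdot10=20$. Both
cases are impossible.
\end{proof}

\section{Minimum weight and the odd-weight contradiction}\label{sec:odd}

The even-weight bound makes the sets $O_v$ too small to hold any nonzero
support, and this lets us remove all three cases of~\eqref{eq:light}.

\begin{proposition}[Minimum weight]\label{prop:seven}
Every nonzero matrix has weight at least $7$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:even} and Lemma~\ref{lem:confine}(ii) give
$|O_v|\leq2$ for every $v\neq0$. A matrix $Y$ of weight $3$ or $6$ is
singular, so $v^TY=0$ for some $v\neq0$. By Lemma~\ref{lem:confine}(i) its
support would lie in $O_v$, which is impossible.

By~\eqref{eq:light}, only a matrix $X=xv^T$ of weight $5$ remains.
Assume~\eqref{eq:wlog}. Then $\dim K_b(X)\geq5$, so $K_b(X)$ contains an
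even subspace $L$ of dimension four supported on $15$ indices. Choose
$y\neq0$ with $v^Ty=0$. Both $L$ and the three-dimensional space
$\{yz^T:z\in\F^3\}$ lie in the six-dimensional space $\{Y:v^TY=0\}$, so
they share a nonzero matrix. It has rank one and even weight, hence weight
at least $12$. The other fourteen nonzero elements of $L$ have weight at
least $8$. Their total, at least $12+14\cdot8=124$, exceeds the bound
$8\cdot15=120$ of Lemma~\ref{lem:plotkin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a decomposition of length $20$ exists. By
Lemma~\ref{lem:plotkin}, the weights of the seven nonzero matrices $xe_1^T$
sum to at most $4\cdot20=80$. Some rank-one matrix $X$ therefore has weight
$w\leq11$, and Propositions~\ref{prop:even} and~\ref{prop:seven} leave
$w\in\{7,9,11\}$.

Assume~\eqref{eq:wlog}. By~\eqref{eq:partner}, $K_b(X)$ contains a subspace
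of dimension $e=(15-w)/2$ supported on $20-w$ indices.
Proposition~\ref{prop:seven} and Lemma~\ref{lem:plotkin} give
\[
 7(2^e-1)\leq2^{e-1}(20-w).
\]
For $w=7,9,11$ this reads $105\leq104$, $49\leq44$ and $21\leq18$. All
three are false, so there is no decomposition of length $20$ or less.
\end{proof}

\section{Longer decompositions}\label{sec:longer}

Sections~\ref{sec:conventions} and~\ref{sec:rect} do not depend on the
length. The assumption $r=20$ first enters in Proposition~\ref{prop:gap},
through the number of products left after substitution:
\begin{center}
\begin{tabular}{lccc}
\toprule
Case & Length $20$ & Length $21$ & Rectangular bound\\
\midrule
$w=4$, $k=6$ & $14$ & $15$ & $15$\\
$w=6$, $k=5$ & $12$ & $13$ & $13$\\
\bottomrule
\end{tabular}
\end{center}
At length $21$ neither case contradicts Proposition~\ref{prop:rect}. The
argument as it stands therefore does not recover the computer-assisted
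bounds $22$ and $23$ of~\cite{rr,tomar}.

\end{document}
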